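\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OS}{\mathcal O_S}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bmm}{\mathbf m}
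\newcommand{\bal}{\boldsymbol\alpha}

\title[Greatest common divisors in positive characteristic]{Greatest common divisors on algebraic tori\\ in positive characteristic and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the form that the gcd theorems of Bugeaud--Corvaja--Zannier and Levin take over a global function field. The values of two coprime polynomials in $n$ variables at an $S$-unit point have a small gcd, unless one of finitely many characters takes the point into one of finitely many translated products of $n$ Frobenius orbits. For $n\ge2$ the number of orbits cannot be lowered, and the exceptions can be Zariski dense. As applications, we solve Pisot's quotient problem and Pisot's $d$-th root problem for linear recurrences over all finitely generated rings of characteristic $p$, in the following strong form: the indices not accounted for by an identity are combinations of boundedly many powers of $p$.
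\end{abstract}

\thanks{2020\ {\it Mathematics Subject Classification.} Primary 11J61, Secondary 11B37, 11J87, 14G17.}

\baselineskip=16truept
\maketitle

\section{Introduction}
Bugeaud, Corvaja and Zannier \cite{BCZ} discovered that $\log\gcd(a^N-1,b^N-1)=o(N)$ for multiplicatively independent positive integers $a$ and $b$. Silverman \cite{Si05} interpreted such bounds as cases of Vojta's conjecture for blow-ups. The general statement for algebraic tori is due to Corvaja and Zannier \cite{CZ05} in dimension two and to Levin in every dimension.

\begin{theorem}[\cite{Le}]\label{levin}
Let $\Gamma\subset\GG_m^n(\overline\QQ)$ be a finitely generated group. Let $F,G\in\overline\QQ[x_1,\dots,x_n]$ be nonconstant coprime polynomials that do not both vanish at the origin, and let $\epsilon>0$. Then
\[
\log\gcd(F(\bu),G(\bu))<\epsilon\max_i h(u_i)
\]
for all $\bu\in\Gamma$ outside a finite union of translates of proper algebraic subgroups.
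\end{theorem}

This theorem has counterparts in Nevanlinna theory \cite{LW} and over function fields of characteristic zero \cite{CZ08,GSW1}. For recent work on multi-recurrences and on abelian varieties, see \cite{NR} and \cite{Gao}.

In characteristic $p$ the statement is false. Silverman \cite{Si04} showed that for any nonconstant monic $a,b\in\FF_q[t]$ there is a $c>0$ with $\deg\gcd(a^N-1,b^N-1)\ge cN$ for infinitely many $N$ prime to $p$. The proof of Theorem \ref{levin} breaks down as well: it rests on Schmidt's subspace theorem, and Mahler \cite{Ma} showed that even Roth's theorem fails in characteristic $p$. The closest positive result that we know is that of Corvaja and Zannier \cite{CZ13}. It concerns $\gcd(u_1-1,u_2-1)$, and the bound contains a term of order $h(u_1)h(u_2)/p$, so it gives information only while the heights are small compared with $p$. This leaves the following question for a fixed field.

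\begin{problem*}
Let $K$ be a global function field. At which $S$-unit points can two coprime polynomials over $K$ have a gcd comparable to the height?
\end{problem*}

Our main theorem answers it. Throughout, $K$ is a function field in one variable with finite constant field $\FF_q$ of characteristic $p$, and $S$ is a nonempty finite set of places of $K$. We write $\OS$ for the ring of $S$-integers. For $\bu=(u_1,\dots,u_n)$ and $\bmm\in\ZZ^n$ we put $\bu^\bmm=u_1^{m_1}\cdots u_n^{m_n}$.

\begin{definition}
A {\it Frobenius set of length $r$} in $(K^*)^n$ is a set of the form
\begin{equation}\label{frobset}
\big\{\bu\in(K^*)^n:\ \bu^{\bmm}=\gamma_0\,\gamma_1^{p^{k_1}}\cdots\gamma_r^{p^{k_r}}\ \text{ for some integers }k_1,\dots,k_r\ge0\big\},
\end{equation}
where $\bmm\in\ZZ^n\setminus\{0\}$ and $\gamma_0,\dots,\gamma_r\in K^*$ are fixed.
\end{definition}

We allow $\gamma_i=1$, so a set of length $r$ also has length $r+1$. The sets of length $0$ are translates of proper algebraic subgroups, as in Theorem \ref{levin}.

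\begin{theorem}\label{thmgcd}
Let $F,G\in K[x_1,\dots,x_n]$ be nonzero coprime polynomials and let $\epsilon>0$. There is a finite union $\mathcal Z$ of Frobenius sets of length $n$ such that
\begin{equation}\label{gcdineq}
\sum_{v\notin S}\min\{v^+(F(\bu)),v^+(G(\bu))\}\le\epsilon\, h(\bu)
\end{equation}
for all $\bu\in(\OS^*)^n\setminus\mathcal Z$. If $F$ and $G$ do not both vanish at the origin, the same holds with the sum taken over all places of $K$.
\end{theorem}

Here $v^+$ is the order of vanishing at $v$ weighted by the degree of $v$, and $h$ is the height; both are defined in Section \ref{prelim}. At the end of Section \ref{sec:gcd} we show, for each $n\ge2$, that the length $n$ cannot be replaced by $n-1$, and that the points violating \eqref{gcdineq} can be Zariski dense. So no statement with a proper Zariski closed exceptional set is possible.

Our two applications concern the problems of Pisot on linear recurrences. By a {\it linear recurrence} over a field $L$ we mean a sequence in $L$ of the form
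\begin{equation}\label{recurrence}
a(N)=\sum_{i,j}c_{ij}\binom Nj\beta_i^N\qquad(N\ge0),
\end{equation}
where the sum is finite, $c_{ij}\in\overline L$, and the {\it roots} $\beta_i$ lie in $\overline L^*$. The exceptional indices will be of the kind that appears in Derksen's version \cite{De} of the Skolem--Mahler--Lech theorem.

\begin{definition}
A set of nonnegative integers is {\it $p$-sparse of length $r$} if it is contained in a finite union of sets
\[
\{c_0+c_1p^{k_1}+\dots+c_rp^{k_r}:\ k_1,\dots,k_r\ge0\},\qquad c_0,\dots,c_r\in\QQ.
\]
\end{definition}

Such a set has $O((\log X)^r)$ elements up to $X$, by Lemma \ref{sparse} below.

We begin with the quotient problem. In characteristic zero, van der Poorten \cite{vdP} proved that a quotient of two linear recurrences whose values all lie in a finitely generated ring is a linear recurrence. Corvaja and Zannier \cite{CZ02} treated the case where only infinitely many values lie in the ring, using the subspace theorem. In characteristic $p$ we obtain the following.

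\begin{theorem}\label{thmquot}
Let $R$ be a finitely generated domain of characteristic $p$ with fraction field $L$. Let $a$ and $b$ be linear recurrences over $L$ whose roots together generate a group of rank $n$. There is an integer $A\ge1$ such that, for each $0\le B<A$, one of the following holds.
\begin{enumerate}
\item[{\rm (a)}] There is a linear recurrence $c$ over $\overline L$ with $a(AN+B)=b(AN+B)\,c(N)$ for all $N\ge0$.
\item[{\rm (b)}] The set of $N$ with $a(AN+B)\in b(AN+B)R$ is $p$-sparse of length $n$.
\end{enumerate}
\end{theorem}

The length in (b) is again best possible for every $n\ge2$. For example, $t^N-1$ divides $(t+1)^N-1$ in $\FF_p[t,t^{-1},(t+1)^{-1}]$ whenever $N=p^k-p^l$.

We turn to the $d$-th root problem. Zannier \cite{Za} proved Pisot's conjecture that a linear recurrence over a number field whose values are all $d$-th powers is the $d$-th power of a linear recurrence. Guo, Sun and Wang \cite{GSW1} studied the question over function fields of characteristic zero when only infinitely many values are $d$-th powers. Our result in characteristic $p$ needs no dominant root and no condition on $d$.

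\begin{theorem}\label{thmroot}
Let $L$ be a finitely generated field of characteristic $p$ and let $d\ge2$. Let $a$ be a linear recurrence over $L$ whose roots generate a group of rank $n$. There is an integer $A\ge1$ such that, for each $0\le B<A$, one of the following holds.
\begin{enumerate}
\item[{\rm (a)}] There is a linear recurrence $c$ over $\overline L$ with $a(AN+B)=c(N)^d$ for all $N\ge0$.
\item[{\rm (b)}] The set of $N$ for which $a(AN+B)$ is a $d$-th power in $L$ is $p$-sparse of length $n+1$.
\end{enumerate}
In particular, if $a(N)$ is a $d$-th power in $L$ for all large $N$, then $a$ is the $d$-th power of a linear recurrence over $\overline L$.
\end{theorem}

The set in (b) can be infinite: for odd $p$, the polynomial $(t-1)(t^N-1)$ is a square whenever $N$ is a power of $p$. We do not know whether $n+1$ can be replaced by $n$. Zero sets of linear recurrences are $p$-automatic \cite{De}, but the sets in part (b) of Theorems \ref{thmquot} and \ref{thmroot} need not be; see the remark at the end of the paper.

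The main step in the proofs is a substitute for the subspace theorem at $S$-unit points (Theorem \ref{subspace}). It is known from the theory of generalized Wronskians that the obstruction to such inequalities in characteristic $p$ is linear dependence over a subfield $K^Q$, where $Q$ is a power of $p$; see Garcia and Voloch \cite{GV} and Wang \cite{Wa}. We let $Q$ grow in proportion to the height of the point. The coefficients of the resulting relation are then $Q$-th powers of elements of bounded height, and there are only finitely many such elements. The Mordell--Lang theorem of Moosa and Scanlon \cite{MS} describes the solutions of each relation.

Three other ingredients come from earlier work. We handle nonconstant coefficients by Steinmetz's device \cite{St} of multiplying by a large space of functions. We pass from Theorem \ref{subspace} to Theorem \ref{thmgcd} by the construction of \cite{CZ05,Le}. For Theorem \ref{thmroot} we turn multiple zeros into common zeros with the operator $D_{\bu}$ of Guo, Sun and Wang \cite[Sections 3 and 4]{GSW2}, an idea that goes back to \cite{CZ08}. In characteristic $p$ this operator may vanish, so we first perform a Frobenius descent in the spirit of \cite{De,DM}.

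Section \ref{prelim} collects the background and Section \ref{mainlemmas} contains the two main lemmas. Theorems \ref{thmgcd}, \ref{thmquot} and \ref{thmroot} are proved in Sections \ref{sec:gcd}, \ref{sec:quot} and \ref{sec:root}.

\section{Preliminaries}\label{prelim}

\subsection{Valuations and heights}
Let $\mathfrak g$ be the genus of $K$. For a place $v$ and $f\in K^*$ we put
\[
v(f):=\deg(v)\ord_v(f),\qquad v^+(f):=\max\{0,v(f)\},\qquad h(f):=\sum_v v^+(f),
\]
and we set $v(0)=v^+(0)=+\infty$. The sum formula reads $\sum_v v(f)=0$ for $f\in K^*$. For $\bu\in(K^*)^n$ we put $h(\bu):=h(u_1)+\dots+h(u_n)$. We also write $\deg S:=\sum_{v\in S}\deg(v)$.

Since the constant field is finite, the group $\OS^*$ is finitely generated, there are only finitely many elements of $K$ of bounded height, and $h(f)\ge1$ unless $f$ is a root of unity.

For a divisor $D$, let $\mathcal L(D)$ be its Riemann--Roch space. We will use that $\dim\mathcal L(D)=\deg D+1-\mathfrak g$ when $\deg D>2\mathfrak g-2$. We will also use the Riemann--Roch inequality for a vector bundle $\mathcal E$ of rank $M$ on the smooth projective curve with function field $K$:
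\begin{equation}\label{RR}
\dim_{\FF_q}H^0(\mathcal E)\ge\deg\mathcal E+M(1-\mathfrak g).
\end{equation}

We write $K[\bx^{\pm1}]$ for the ring of Laurent polynomials in $x_1,\dots,x_n$. It is a unique factorization domain whose units are the nonzero multiples of monomials. The Newton polytope of a product is the sum of the Newton polytopes of the factors.

\subsection{The Mordell--Lang theorem in characteristic $p$}
We need the following case of a theorem of Moosa and Scanlon. Derksen and Masser \cite{DM} gave an effective treatment of linear varieties.

\begin{theorem}[{\cite[Theorem B]{MS}}]\label{ML}
Let $X$ be a closed subvariety of $\GG_m^n$ over $K$ and let $\Gamma\subset(K^*)^n$ be a finitely generated group. Then $X(K)\cap\Gamma$ is a finite union of sets of the form
\begin{equation}\label{Fset}
\Sigma=\big\{\ba_0\,\ba_1^{q_1^{k_1}}\cdots\ba_r^{q_r^{k_r}}\,\mathbf b:\ k_1,\dots,k_r\ge0,\ \mathbf b\in H\big\},
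\end{equation}
where $\ba_0,\dots,\ba_r\in\GG_m^n(\overline K)$, the $q_i>1$ are powers of $p$, and $H$ is a subgroup of $\Gamma$.
\end{theorem}

In \cite{MS} the group is required to be stable under Frobenius. On $\GG_m^n$ this is automatic, because Frobenius is the $p$-th power map. Taking quotients of elements of $\Sigma$ shows that $\ba_i^{q_i-1}\in\Gamma$ for $i\ge1$. Hence each of $\ba_0,\dots,\ba_r$ has a positive power in $\Gamma$.

\subsection{Basic results}
For $\bal=(\alpha_1,\dots,\alpha_n)$ and an integer $N$ we write $\bal^N=(\alpha_1^N,\dots,\alpha_n^N)$. We call $\bal$ {\it independent} if $\bal^\bmm\ne1$ for all $\bmm\in\ZZ^n\setminus\{0\}$.

\begin{lemma}\label{sparse}
\begin{enumerate}
\item[{\rm (a)}] A $p$-sparse set of length $r$ has $O((\log X)^r)$ elements up to $X$.
\item[{\rm (b)}] Let $\bal\in(K^*)^n$ be independent. The set of $N\ge0$ for which $\bal^N$ lies in a given Frobenius set of length $r$ is $p$-sparse of length $r$.
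\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we use induction on $r$, the case $r=0$ being clear. Consider $N=c_0+\sum_i c_ip^{k_i}\le X$, where we may assume $c_1\cdots c_r\neq0$. If the largest $k_i$ exceeds all the others by a suitable constant, then $p^{\max k_i}=O(X)$, which leaves $O((\log X)^r)$ choices. Otherwise two exponents differ by a bounded amount, and $N$ lies in one of finitely many sets of length $r-1$.

For (b), take the set \eqref{frobset}. Since $\bal^\bmm$ is not a root of unity, there is a place $v$ with $v(\bal^\bmm)\ne0$. The assertion follows from $Nv(\bal^\bmm)=v(\gamma_0)+\sum_ip^{k_i}v(\gamma_i)$.
\end{proof}

\begin{lemma}\label{reduce}
Consider finitely many linear recurrences over a field $L$ of characteristic $p$, whose roots generate a group of rank $n$. There are an integer $A\ge1$ and an independent $\bal\in(\overline L^*)^n$ with the following property. For each of the recurrences $a$ and each $0\le B<A$, there is an $F\in\overline L[\bx^{\pm1}]$ such that $a(AN+B)=F(\bal^N)$ for all $N\ge0$.
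\end{lemma}

\begin{proof}
Let $\Lambda$ be the group generated by the roots. Take $A$ divisible by the order of the torsion subgroup of $\Lambda$ and by a power of $p$ larger than every $j$ occurring in \eqref{recurrence}. Then $\binom{AN+B}{j}\equiv\binom Bj\pmod p$. The group $\Lambda^A$ is free of rank $n$, and we take $\bal$ to be a basis of it.
\end{proof}

The next lemma is a standard specialization argument. It reduces Theorems \ref{thmquot} and \ref{thmroot} to global function fields.

\begin{lemma}\label{special}
Let $R$ be a finitely generated domain of characteristic $p$ with fraction field $L$. Let $n,d\ge1$, let $\bal\in(R^*)^n$ be independent, and let $F,G\in R[\bx^{\pm1}]$. There is a homomorphism $\sigma$ from $R$ to a global function field $K$ with the following properties.
\begin{enumerate}
\item[{\rm (a)}] The point $\sigma(\bal)$ is independent.
\item[{\rm (b)}] If $G\nmid F$ in $\overline L[\bx^{\pm1}]$, then $\sigma(G)\nmid\sigma(F)$ in $\overline K[\bx^{\pm1}]$.
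\item[{\rm (c)}] If $F$ is not of the form $\bx^\bmm H^d$ in $\overline L[\bx^{\pm1}]$, then $\sigma(F)$ is not of this form in $\overline K[\bx^{\pm1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may invert finitely many nonzero elements of $R$. We first invert the nonzero coefficients of $F$ and $G$, so that every homomorphism to a field preserves their Newton polytopes. This settles (b) when $G=0$. If $G\neq0$, the exponents of a solution $H$ of $F=GH$ lie in a finite set determined by these polytopes. The same holds for $F=\bx^\bmm H^d$, where we may take $\bmm\in\{0,\dots,d-1\}^n$.

Thus the hypotheses of (b) and (c) say that finitely many systems of polynomial equations over $R$, in the coefficients of $H$, have no solution over $\overline L$. By the Nullstellensatz, the ideal generated by each such system contains a nonzero element of $R$. After we invert these elements, (b) and (c) hold for every $\sigma$.

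Let $X$ be a normal projective variety over $\overline\FF_p$ with function field $L\overline\FF_p$. The elements of $R$ are regular on a dense open subset $X_0$. Let $Y_1,\dots,Y_l$ be the prime divisors along which some $\alpha_i$ has a zero or a pole. For $\bmm\ne0$ the function $\bal^\bmm$ is not a root of unity. It is therefore nonconstant, and has nonzero order along some $Y_j$.

By Bertini's theorem, the intersection of $X$ with $\dim X-1$ general hyperplanes is an irreducible curve $C$ that meets $X_0$. It meets each $Y_j$ at a smooth point of $X$ lying on no other $Y_{j'}$. Hence the restriction of $\bal^\bmm$ to $C$ has a zero or a pole for every $\bmm\ne0$. Let $\sigma$ be restriction to $C$ and let $K$ be the fraction field of $\sigma(R)$. Then $K$ is finitely generated of transcendence degree one over $\FF_p$, and (a) holds.
\end{proof}

\section{Main Lemmas}\label{mainlemmas}
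In this section $\Gamma\subset(K^*)^n$ is a finitely generated group, and Zariski closures are taken over $\overline K$. For a closed subvariety $W$ of a torus, $T_W$ denotes the largest subtorus that stabilizes $W$. We first bound the number of Frobenius orbits needed in Theorem \ref{ML}.

\begin{lemma}\label{orbits}
Let $X$ be a closed subvariety of $\GG_m^n$ over $K$. Then $X(K)\cap\Gamma$ is a finite union of sets $\Sigma$ with the following properties.
\begin{enumerate}
\item[{\rm (a)}] The Zariski closure $W$ of $\Sigma$ is irreducible.
\item[{\rm (b)}] If $\bmm\neq0$ and $\bx^\bmm$ is trivial on $T_W$, then $\Sigma$ lies in a Frobenius set of length $\dim W$ whose exponent vector is a positive multiple of $\bmm$.
\end{enumerate}
In particular, the zeros in $\Gamma$ of a nonzero element of $K[\bx^{\pm1}]$ lie in finitely many Frobenius sets of length $n-1$.
\end{lemma}

\begin{proof}
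We subdivide the sets \eqref{Fset}. By passing to the cosets of a subgroup of finite index, we may assume that the closure $\overline H$ of $H$ is a torus. If some $\ba_i$ with $i\geq1$ has coordinates in $\overline\FF_p$, its orbit is finite and can be absorbed into $\ba_0$.

Each remaining $\ba_i$ is a generic point of an irreducible curve $C_i$ over $\overline\FF_p$, since $\overline K$ has transcendence degree one. This curve is defined over $\FF_{q_i^e}$ for some $e$. Splitting $k_i$ into residue classes modulo $e$, we may assume that $e=1$. The points $\ba_i^{q_i^k}$ then form an infinite, hence dense, subset of $C_i$.

Let $W_j$ be the closure of $\ba_0\overline HC_1\cdots C_j$ for $0\le j\le r$. These varieties are irreducible and $W=W_r$, which gives (a).

Suppose that $\dim W_j=\dim W_{j-1}$. Then $W_j=\bz W_{j-1}$ for every $\bz\in C_j$. So $\ba_j^{-1}C_j$ stabilizes $W_{j-1}$, and therefore it stabilizes $W$. As $\ba_j^{-1}C_j$ is irreducible and contains the identity, it lies in $T_W$. Hence $\bx^\bmm$ is constant on $C_j$, with value $\ba_j^\bmm$.

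Let $J$ be the set of indices $j$ with $\dim W_j>\dim W_{j-1}$; it has at most $\dim W$ elements. Since $\overline H\subset T_W$, every $\bu\in\Sigma$ satisfies
\[
\bu^\bmm=\Big(\ba_0^\bmm\prod_{1\le j\le r,\ j\notin J}\ba_j^\bmm\Big)\prod_{j\in J}(\ba_j^\bmm)^{q_j^{k_j}}
\]
for some $k_j\ge0$. We obtain (b) by raising this identity to a power that takes all the $\ba_j$ into $\Gamma$.

If $X\ne\GG_m^n$, then $\dim W\le n-1$ and $T_W\ne\GG_m^n$. So a vector $\bmm$ as in (b) exists, and the last assertion follows.
\end{proof}

The second lemma treats infinitely many equations at once.

\begin{lemma}\label{relations}
Let $f_1,\dots,f_M\in K[\bx^{\pm1}]$ be linearly independent over $\FF_q$. There is a number $Q_0$ with the following property. For each nonzero $\bc=(c_1,\dots,c_M)\in K^M$, the points $\bu\in\Gamma$ such that
\begin{equation}\label{frobrel}
c_1^Qf_1(\bu)+\dots+c_M^Qf_M(\bu)=0\quad\text{for some power $Q\ge Q_0$ of $q$}
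\end{equation}
lie in finitely many Frobenius sets of length $n$.
\end{lemma}

\begin{proof}
As $Q$ runs through the powers of $q$, the dimension of the $K^Q$-span of the $f_i$ is nondecreasing. So it is constant from some power $Q_0$ on. Choose among the $f_i$ a basis of the $K^{Q_0}$-span. It is a basis of the $K^Q$-span for every $Q\ge Q_0$. The coordinates of each $f_i$ in this basis therefore lie in $\bigcap_QK^Q=\FF_q$. By our hypothesis the basis consists of all the $f_i$. Thus
\begin{equation}\label{nonzero}
c_1^Qf_1+\dots+c_M^Qf_M\ne0\quad\text{in }K[\bx^{\pm1}]\quad\text{for }\bc\ne0,\ Q\ge Q_0.
\end{equation}

Fix $\bc$. After omitting some of the $f_i$ we may assume that all $c_i\neq0$. Choose a nonconstant $t\in K$ and put
\[
\by:=(c_1,\dots,c_M,t,1-t)\in\GG_m^{M+2}(K).
\]
Let $C\subset\GG_m^{M+2}$ be the closed curve over $\FF_q$ with generic point $\by$. It is geometrically irreducible, and it contains $\by^Q$ for every power $Q$ of $q$. No monomial $z_{M+1}^iz_{M+2}^j$ with $(i,j)\ne(0,0)$ is constant on $C$. Hence $C$ is not a translate of a subtorus.

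We apply Lemma \ref{orbits} to the group $\Gamma\times\langle\by\rangle$ and the variety
\[
X:=\{(\bx,\bz)\in\GG_m^n\times C:\ z_1f_1(\bx)+\dots+z_Mf_M(\bx)=0\}.
\]
If $\bu$ and $Q$ satisfy \eqref{frobrel}, then $(\bu,\by^Q)$ lies in one of the finitely many sets $\Sigma$ given by that lemma. Let $W$ be the closure of this set.

The coset $(\bu,\by^Q)T_W$ is contained in $X$. Its projection to $\GG_m^{M+2}$ is a translate of a subtorus contained in $C$, so it is a point. Thus $T_W=T\times\{1\}$ for a subtorus $T\subset\GG_m^n$. The polynomial $\sum_ic_i^Qf_i$ vanishes on $\bu T$, so $T\ne\GG_m^n$ by \eqref{nonzero}. In particular $W\ne\GG_m^n\times C$, and therefore $\dim W\le n$.

Choose $\bmm\in\ZZ^n\setminus\{0\}$ with $\bx^\bmm$ trivial on $T$. Lemma \ref{orbits}(b), applied to $(\bmm,0)$, shows that the projection of $\Sigma$ to $\Gamma$ lies in a Frobenius set of length $n$.
\end{proof}

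\section{Proof of Theorem \ref{thmgcd}}\label{sec:gcd}
In this section we say that a statement holds for {\it almost all} $\bu$ if it holds for all $\bu\in(\OS^*)^n$ outside finitely many Frobenius sets of length $n$. A single point lies in a Frobenius set, so almost all $\bu$ have height above any given bound. By Lemma \ref{orbits}, a given nonzero Laurent polynomial is nonzero at almost all $\bu$.

We begin with the substitute for the subspace theorem.

\begin{theorem}\label{subspace}
Let $V\subset K[\bx^{\pm1}]$ be a $K$-subspace with basis $\phi_1,\dots,\phi_s$. For each $v\in S$ let $L_{v,1},\dots,L_{v,s}$ be a basis of $V$. Let $\epsilon>0$. Then, for almost all $\bu$,
\begin{equation}\label{subineq}
\sum_{v\in S}\sum_{j=1}^sv(L_{v,j}(\bu))+s\sum_{v\notin S}\min_{1\le j\le s}v(\phi_j(\bu))\le\epsilon\,h(\bu).
\end{equation}
\end{theorem}

\begin{proof}
We may assume that all $\phi_j(\bu)$ and $L_{v,j}(\bu)$ are nonzero and that $h:=h(\bu)$ is large. The constants $C_1,C_2,\dots$ below do not depend on $\bu$. Put
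\[
\mu_v:=\min_jv(\phi_j(\bu)),\qquad h_\phi:=-\sum_v\mu_v,
\]
where the sum is over all places. Then $0\le h_\phi\le C_1h$.

For a fixed $f\in V$ we have $v(f(\bu))-\mu_v\ge-\kappa_v$, where the $\kappa_v\ge0$ depend only on $f$ and vanish for all but finitely many $v$. If $f(\bu)\ne0$, these differences add up to $h_\phi$ by the sum formula. So at each place
\begin{equation}\label{liouville}
v(f(\bu))-\mu_v\le h_\phi+O_f(1).
\end{equation}

Suppose that \eqref{subineq} fails, that is,
\begin{equation}\label{fail}
\sum_{v\in S}\sum_{j=1}^s\big(v(L_{v,j}(\bu))-\mu_v\big)>s\,h_\phi+\epsilon h.
\end{equation}
We will show that $\bu$ satisfies a relation \eqref{frobrel} with $\bc$ in a fixed finite set.

{\it Step 1: reduction to constant coefficients.}
Choose an effective divisor $E$ such that the coordinates of all $L_{v,j}$ in the basis $\phi_1,\dots,\phi_s$ lie in $\mathcal L(E)$, and put $e:=\deg E$. Fix $v_0\in S$. Let $D$ be a multiple of $v_0$ so large that $\deg(D-E)>2\mathfrak g-2$ and that $l:=\dim\mathcal L(D-E)$ satisfies
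\begin{equation}\label{choosel}
l\epsilon\ge seC_1+2.
\end{equation}
The $\FF_q$-space
\[
U:=\mathcal L(D)\phi_1\oplus\dots\oplus\mathcal L(D)\phi_s
\]
has dimension $M=s(l+e)$. Let $f_1,\dots,f_M$ be the basis of $U$ formed by the products $b\phi_j$, where $b$ runs through a basis of $\mathcal L(D)$. Since $\mathcal L(D)\subset\OS$,
\begin{equation}\label{outside}
v(f_i(\bu))\ge\mu_v\qquad(v\notin S,\ 1\le i\le M).
\end{equation}

Let $v\in S$. The $sl$ products $bL_{v,j}$, where $b$ runs through a basis of $\mathcal L(D-E)$, lie in $U$ and are linearly independent over $\FF_q$. We complete them to a basis $f_{v,1},\dots,f_{v,M}$ of $U$ by adding $se$ of the $f_i$. For each added element, $v(f_i(\bu))-\mu_v$ is bounded below independently of $\bu$. From \eqref{fail} and \eqref{choosel} we get, for large $h$,
\begin{equation}\label{excess}
\begin{split}
\sum_{v\in S}\sum_{j=1}^M\big(v(f_{v,j}(\bu))-\mu_v\big)
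&\ge l(s\,h_\phi+\epsilon h)-C_2\\
&=Mh_\phi-se\,h_\phi+l\epsilon h-C_2\ \ge\ Mh_\phi+h.
\end{split}
\end{equation}

{\it Step 2: construction of the relation.}
Let $Q$ be the power of $q$ determined by
\begin{equation}\label{chooseQ}
\frac{h}{qM(\deg S+\mathfrak g)}<Q\le\frac{h}{M(\deg S+\mathfrak g)}.
\end{equation}
For $v\in S$ write $f_i=\sum_ja_{v,ij}f_{v,j}$ with $(a_{v,ij})\in\mathrm{GL}_M(\FF_q)$. For $\bc\in K^M$ put $c_{v,j}:=\sum_ia_{v,ij}c_i$. The $Q$-th power map is $\FF_q$-linear, so
\begin{equation}\label{z}
z:=\sum_{i=1}^Mc_i^Qf_i(\bu)=\sum_{j=1}^Mc_{v,j}^Qf_{v,j}(\bu)\qquad(v\in S).
\end{equation}

Put $\eta_{v_0}:=h_\phi$, and $\eta_v:=0$ for the other $v\in S$. Let $\tau_{v,j}$ be the least integer multiple of $\deg(v)$ such that
\begin{equation}\label{tau}
Q\,\tau_{v,j}+v(f_{v,j}(\bu))>\mu_v+\eta_v.
\end{equation}
The vectors $\bc\in\OS^M$ with $v(c_{v,j})\ge\tau_{v,j}$ for all $v\in S$ and all $j$ are the global sections of a vector bundle $\mathcal E$ of rank $M$. Since the matrices $(a_{v,ij})$ are constant and invertible, $\deg\mathcal E=-\sum_{v,j}\tau_{v,j}$. By the minimality of the $\tau_{v,j}$, together with \eqref{excess} and \eqref{chooseQ},
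\[
\deg\mathcal E\ge\frac1Q\sum_{v\in S}\sum_{j=1}^M\big(v(f_{v,j}(\bu))-\mu_v-\eta_v\big)-M\deg S\ge\frac hQ-M\deg S\ge M\mathfrak g.
\]
By \eqref{RR}, $\mathcal E$ has a nonzero section $\bc$.

For this $\bc$, \eqref{outside} gives $v(z)\ge\mu_v$ for $v\notin S$, while \eqref{z} and \eqref{tau} give $v(z)>\mu_v+\eta_v$ for $v\in S$. If $z$ were nonzero we would get $\sum_vv(z)>\sum_v\mu_v+h_\phi=0$, contrary to the sum formula. Hence $z=0$.

{\it Step 3: finiteness.}
By \eqref{tau}, \eqref{liouville} and \eqref{chooseQ},
\[
\tau_{v,j}>-\frac{h_\phi+C_3}{Q}\ge-C_4.
\]
Each $c_i$ is an $\FF_q$-linear combination of $c_{v,1},\dots,c_{v,M}$, so $v(c_i)\ge-C_4$ for all $v\in S$. Since also $c_i\in\OS$, the vector $\bc$ lies in a finite set that does not depend on $\bu$. For large $h$ we have $Q\ge Q_0$, where $Q_0$ is the number attached to $f_1,\dots,f_M$ by Lemma \ref{relations}. That lemma, applied to each of the finitely many $\bc$, completes the proof.
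\end{proof}

For a single polynomial we obtain the following estimate.

\begin{lemma}\label{single}
Let $F\in K[\bx^{\pm1}]$ be nonzero, let $I\subset\ZZ^n$ be its set of exponents, and let $\epsilon>0$. Then, for almost all $\bu$,
\begin{equation}\label{prox}
\sum_{v\in S}\Big(v(F(\bu))-\min_{\bi\in I}v(\bu^\bi)\Big)\le\epsilon\,h(\bu).
\end{equation}
\end{lemma}

\begin{proof}
Let $V$ have as basis the monomials $\bx^\bi$ with $\bi\in I$. For $v\in S$, choose $\bi_v\in I$ with $v(\bu^{\bi_v})$ minimal, and form a new basis by replacing $\bx^{\bi_v}$ with $F$. There are finitely many possible families $(\bi_v)_{v\in S}$, and we apply Theorem \ref{subspace} to each of them. Every $\bu^\bi$ is an $S$-unit. So the second sum in \eqref{subineq} vanishes, and the first equals the left side of \eqref{prox}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgcd}]
Let $P$ be the space of polynomials in $K[x_1,\dots,x_n]$ of degree at most $\delta$, and let $V$ be its intersection with the ideal $(F,G)$. Put $s:=\dim V$ and $s':=\dim P/V$. Since $F$ and $G$ are coprime, the ring $K[x_1,\dots,x_n]/(F,G)$ is zero or has dimension at most $n-2$. Hence $s'=O(\delta^{n-2})$, while $s+s'=\binom{\delta+n}{n}$. We fix $\delta$ so large that
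\begin{equation}\label{choosedelta}
s'\delta+1\le\epsilon s/2.
\end{equation}

Let $\phi_1,\dots,\phi_s$ be a basis of $V$. Each $\phi_j$ is a fixed combination of $F$ and $G$ with polynomial coefficients, and the $u_i$ are units outside $S$. Therefore
\begin{equation}\label{gcdphi}
\sum_{v\notin S}\min\{v^+(F(\bu)),v^+(G(\bu))\}\le\sum_{v\notin S}\min_jv(\phi_j(\bu))+O(1).
\end{equation}

Given $\bu$ and $v\in S$, list the monomials $\bx^\bi$ of $P$ so that $v(\bu^\bi)$ is nonincreasing. Let $B_v$ be the set of exponents of those monomials that are not congruent modulo $V$ to a linear combination of earlier ones. Then $B_v$ gives a basis of $P/V$. For every other exponent $\bi$ there is an element
\[
L_{v,\bi}=\bx^\bi-\sum_{\bj\in B_v,\ \bj\text{ before }\bi}\lambda_{\bi\bj}\,\bx^\bj\ \in V,\qquad\lambda_{\bi\bj}\in K.
\]
These $s$ elements form a basis of $V$ that depends only on the order of the list. There are finitely many orders, so $v(L_{v,\bi}(\bu))\ge v(\bu^\bi)-O(1)$.

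For each monomial of $P$ we have $\sum_{v\in S}v(\bu^\bi)=0$ and $v(\bu^\bi)\le\delta\sum_jv^+(u_j)$. It follows that
\[
\sum_{v\in S}\sum_{\bi\notin B_v}v(L_{v,\bi}(\bu))\ge-\sum_{v\in S}\sum_{\bi\in B_v}v(\bu^\bi)-O(1)\ge-s'\delta\,h(\bu)-O(1).
\]
We apply Theorem \ref{subspace}, with $1$ in place of $\epsilon$, to each of the finitely many families of orders. For almost all $\bu$ this gives
\[
s\sum_{v\notin S}\min_jv(\phi_j(\bu))\le(s'\delta+1)\,h(\bu)+O(1).
\]
By \eqref{choosedelta} and \eqref{gcdphi}, the left side of \eqref{gcdineq} is at most $\frac\epsilon2h(\bu)+O(1)$. This proves \eqref{gcdineq} for almost all $\bu$.

For the last assertion, suppose that $F(0)\ne0$. In the notation of Lemma \ref{single} we then have $0\in I$, so $\min_{\bi\in I}v(\bu^\bi)\le0$. Each summand in \eqref{prox} is also bounded below independently of $\bu$. Hence $\sum_{v\in S}v^+(F(\bu))\le\epsilon h(\bu)+O(1)$ for almost all $\bu$. Since $\epsilon$ is arbitrary, adding this to \eqref{gcdineq} finishes the proof.
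\end{proof}

\begin{remark}
The following example extends the construction in \cite{Si04}. Let $2\le n\le q$ and $K=\FF_q(t)$. Choose distinct $a_1,\dots,a_n\in\FF_q$, put $\bal=(t+a_1,\dots,t+a_n)$, and let $S$ consist of $-a_1,\dots,-a_n$ and $\infty$. With $w_i:=\prod_{j\ne i}(a_i-a_j)^{-1}$, put
\[
F:=\sum_iw_ix_i,\qquad G:=\sum_iw_ia_ix_i-1.
\]
By Lagrange interpolation, $\sum_iw_iP(a_i)$ is the coefficient of $X^{n-1}$ in $P(X)$ whenever $\deg P\le n-1$.

Let $Q_1>\dots>Q_n$ be powers of $q$ with $Q_1\ge2nQ_n$, and put $N=Q_1+\dots+Q_{n-1}-Q_n$. The point $\bu=\bal^N$ satisfies
\[
(t^{Q_n}+a_i)\,u_i=\prod_{j<n}(t^{Q_j}+a_i),\qquad\text{hence}\qquad G(\bu)=-t^{Q_n}F(\bu).
\]
Modulo $t^{Q_1}-t^{Q_n}$ we have $u_i\equiv\prod_{1<j<n}(t^{Q_j}+a_i)$ in $\OS$, so $F(\bu)\equiv0$. Thus the left side of \eqref{gcdineq} is at least $Q_1-nQ_n\ge h(\bu)/(2n^2)$.

The number of these $N$ up to $X$ is $\gg(\log X)^n$. By Lemma \ref{sparse}, the length $n$ cannot be lowered in Theorem \ref{thmgcd}. Since $F(\bu)$ divides $G(\bu)$, it cannot be lowered in Theorem \ref{thmquot} either. By the last assertion of Lemma \ref{orbits}, the same count shows that these points $\bu$ are Zariski dense in $\GG_m^n$.
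\end{remark}

\section{Proof of Theorem \ref{thmquot}}\label{sec:quot}
We first treat global function fields.

\begin{proposition}\label{quotK}
Let $\bal\in(K^*)^n$ be independent, and let $F,G\in K[\bx^{\pm1}]$ with $G\nmid F$. Then the set of $N\ge0$ with $F(\bal^N)\in G(\bal^N)\OS$ is $p$-sparse of length $n$.
\end{proposition}

\begin{proof}
We have $F\ne0$. By Lemmas \ref{orbits} and \ref{sparse} we may discard the $N$ with $F(\bal^N)=0$. This settles the case $G=0$. For the remaining $N$ in our set we have $G(\bal^N)\neq0$, so we may cancel the common factors of $F$ and $G$.

After enlarging $S$ and multiplying by monomials, we may assume that $\bal\in(\OS^*)^n$ and that $F$ and $G$ are coprime polynomials with coefficients in $\OS$. Since $G\nmid F$, the set $I$ of exponents of $G$ contains two distinct elements $\bi$ and $\bj$.

Put $\bu=\bal^N$ with $N\ge1$, and take $\epsilon=1/(3h(\bal))$, so that $\epsilon h(\bu)=N/3$. By Theorem \ref{thmgcd} and Lemmas \ref{single} and \ref{sparse}, both \eqref{gcdineq} and the inequality \eqref{prox} for $G$ hold for all $N$ outside a $p$-sparse set of length $n$. For such $N$, the sum formula and \eqref{prox} give
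\[
\sum_{v\notin S}v(G(\bu))\ge-\sum_{v\in S}\min\{v(\bu^\bi),v(\bu^\bj)\}-\frac N3=N\,h(\bal^{\bi-\bj})-\frac N3\ge\frac{2N}3.
\]
If $G(\bu)$ divides $F(\bu)$ in $\OS$, the left side equals the left side of \eqref{gcdineq}, which is at most $N/3$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmquot}]
Take $A$ and $\bal$ as in Lemma \ref{reduce} and fix $B$. Write $a(AN+B)=F(\bal^N)$ and $b(AN+B)=G(\bal^N)$. If $F=GH$ in $\overline L[\bx^{\pm1}]$, then (a) holds with $c(N)=H(\bal^N)$.

Suppose that $G\nmid F$. If $n=0$, this means $G=0\ne F$, and the set in (b) is empty. If $n\ge1$, adjoin to $R$ the $\alpha_i^{\pm1}$ and the coefficients of $F$ and $G$. This can only enlarge the set in (b). Let $\sigma:R\to K$ be given by Lemma \ref{special}, and choose $S$ with $\sigma(R)\subset\OS$. Every $N$ in the set in (b) satisfies $\sigma(F)(\sigma(\bal)^N)\in\sigma(G)(\sigma(\bal)^N)\,\OS$. So (b) follows from Proposition \ref{quotK}.
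\end{proof}

\section{Proof of Theorem \ref{thmroot}}\label{sec:root}
Fix a separating element $t\in K$ and write $f'=df/dt$. Then $f'=0$ exactly when $f\in K^p$. At a place $v$ where $dt$ has neither a zero nor a pole, differentiation preserves the local ring and $\ord_v(f')\ge\ord_v(f)-1$.

Following \cite[Section 3]{GSW2}, for $G=\sum_\bi b_\bi\bx^\bi$ and $\bu\in(K^*)^n$ we put
\[
D_\bu(G):=\sum_\bi\frac{(b_\bi\bu^\bi)'}{\bu^\bi}\,\bx^\bi,\qquad\text{so that}\qquad G(\bu)'=D_\bu(G)(\bu).
\]
In characteristic $p$, coprimality of $G$ and $D_\bu(G)$ needs an extra hypothesis.

\begin{lemma}\label{coprime}
Let $G=\sum_\bi b_\bi\bx^\bi\in K[\bx^{\pm1}]$ have constant term $1$. If some term $b_\bi\bu^\bi$ is not a $p$-th power in $K$, then $G\nmid D_\bu(G)$.
\end{lemma}

\begin{proof}
The hypothesis says that $D_\bu(G)\ne0$. The Newton polytope of $D_\bu(G)$ is contained in that of $G$. So if $D_\bu(G)=HG$, then $H$ is a nonzero constant. This is impossible, because the constant term of $D_\bu(G)$ is $0$.
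\end{proof}

\begin{proposition}\label{rootK}
Let $\bal\in(K^*)^n$ be independent and let $d\ge2$ be prime to $p$. Suppose that $F\in K[\bx^{\pm1}]$ is not of the form $c\,\bx^\bmm H^d$ with $c\in K$ and $H\in K[\bx^{\pm1}]$. Then the set of $N\ge0$ for which $F(\bal^N)$ is a $d$-th power in $K$ is $p$-sparse of length $n+1$.
\end{proposition}

\begin{proof}
Write
\[
F=c\,\bx^\bmm H^d\,G_1^{e_1}\cdots G_l^{e_l},\qquad G_j=\sum_{\bi\in I_j}a_{j,\bi}\,\bx^\bi,
\]
where $l\ge1$, $0<e_j<d$, and the $G_j$ are pairwise nonassociate irreducible Laurent polynomials with constant term $1$. Choose $S$ so that $c$, the $\alpha_i$ and the $a_{j,\bi}$ are $S$-units and $dt$ has no zero or pole outside $S$.

By Lemmas \ref{orbits} and \ref{sparse}, it suffices to consider large $N$ for which $F(\bal^N)$ is a nonzero $d$-th power. For such $N$,
\begin{equation}\label{cong}
\sum_{j=1}^le_j\ord_v(G_j(\bal^N))\equiv0\pmod d\qquad(v\notin S).
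\end{equation}

{\it Step 1: descent.}
For large $N$, the terms $a_{j,\bi}\bal^{N\bi}$ with $\bi\neq0$ are nonconstant. So there is a largest power $Q\ge1$ of $p$ such that all the terms $a_{j,\bi}\bal^{N\bi}$ are $Q$-th powers in $K$. Write $N=N_0+QN_1$ with $0\le N_0<Q$. Then
\begin{equation}\label{descent}
a_{j,\bi}\,\bal^{N_0\bi}=b_{j,\bi}^Q,\qquad\text{where } b_{j,\bi}\in\OS^*\text{ and }h(b_{j,\bi})\le h(a_{j,\bi})+h(\bal^\bi).
\end{equation}
Put $\widetilde G_j:=\sum_\bi b_{j,\bi}\bx^\bi$ and $\bu:=\bal^{N_1}$. By the height bound, the $\widetilde G_j$ belong to a finite set that does not depend on $N$. They have constant term $1$, and
\[
G_j(\bal^N)=\widetilde G_j(\bu)^Q.
\]
Since $Q$ is prime to $d$, the congruence \eqref{cong} also holds with $\widetilde G_j(\bu)$ in place of $G_j(\bal^N)$.

Raising coefficients to the $Q$-th power is a ring endomorphism of $K[\bx^{\pm1}]$ that preserves sets of exponents. It maps $\widetilde G_j$ to $G_j(\alpha_1^{N_0}x_1,\dots,\alpha_n^{N_0}x_n)$. Hence the $\widetilde G_j$ are irreducible and pairwise nonassociate.

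{\it Step 2: a divisibility relation.}
By the maximality of $Q$, some term $b_{j,\bi}\bu^\bi$ is not a $p$-th power. After renumbering, we may assume that $j=1$. Put
\[
P:=D_\bu(\widetilde G_1)\,\widetilde G_2\cdots\widetilde G_l.
\]
By Lemma \ref{coprime}, the prime element $\widetilde G_1$ does not divide $P^2$.

The coefficient of $\bx^\bi$ in $D_\bu(\widetilde G_1)$ is $b_{1,\bi}'+N_1b_{1,\bi}(\bal^\bi)'/\bal^\bi$. It lies in $\OS$, and it depends on $N_1$ only modulo $p$. So the pair $(\widetilde G_1,P)$ belongs to a finite set that does not depend on $N$, and every factor of $P$ takes a value in $\OS$ at $\bu$.

Let $v\notin S$ be a zero of $\widetilde G_1(\bu)$ of order $\nu\ge1$. If $\nu\ge2$, then
\[
\ord_v(P(\bu))\ge\ord_v\big(\widetilde G_1(\bu)'\big)\ge\nu-1\ge\nu/2.
\]
If $\nu=1$, then \eqref{cong} and $d\nmid e_1$ force some $\widetilde G_j(\bu)$ with $j\ge2$ to vanish at $v$, so $\ord_v(P(\bu))\ge1$. In both cases $2\ord_v(P(\bu))\ge\nu$. Therefore
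\[
P(\bal^{N_1})^2\in\widetilde G_1(\bal^{N_1})\,\OS.
\]
We apply Proposition \ref{quotK} to each of the finitely many pairs. It shows that $N_1$ lies in a fixed $p$-sparse set of length $n$.

{\it Step 3: recovering $N$.}
Choose a nonzero $\bi\in I_1$ and a place $v$ with $\lambda:=v(\bal^\bi)\ne0$. Applying $v$ to \eqref{descent} gives $\lambda N_0=Q\,v(b_{1,\bi})-v(a_{1,\bi})$. Thus
\[
N=-\frac{v(a_{1,\bi})}{\lambda}+Q\Big(\frac{v(b_{1,\bi})}{\lambda}+N_1\Big).
\]
The two fractions take finitely many values and $Q$ is a power of $p$. Hence $N$ lies in a fixed $p$-sparse set of length $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmroot}]
Write $d=p^ed_0$ with $p\nmid d_0$. Take $A$ and $\bal$ as in Lemma \ref{reduce}, fix $B$, and write $a(AN+B)=F(\bal^N)$.

Suppose that $F=\bx^\bmm H^{d_0}$ in $\overline L[\bx^{\pm1}]$. This is always the case when $n=0$ or $d_0=1$. Choose $\beta\in\overline L$ with $\beta^{d_0}=\bal^\bmm$. Then $a(AN+B)$ is the $d_0$-th power of $\beta^NH(\bal^N)$. The latter sequence has the form $\sum_ic_i\beta_i^N$, so it is the $p^e$-th power of $\sum_ic_i^{1/p^e}(\beta_i^{1/p^e})^N$. Thus (a) holds.

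Suppose that $F$ is not of this form. Let $R\subset\overline L$ be a finitely generated normal domain that contains the $\alpha_i^{\pm1}$ and the coefficients of $F$, and whose fraction field contains $L$. If $F(\bal^N)$ is a $d$-th power in $L$, then it is a $d_0$-th power in $R$, by normality. Let $\sigma:R\to K$ be given by Lemma \ref{special} for the exponent $d_0$. Then $\sigma(F)(\sigma(\bal)^N)$ is a $d_0$-th power in $K$, and (b) follows from Proposition \ref{rootK}.

Finally, if $a(N)$ is a $d$-th power for all large $N$, then Lemma \ref{sparse}(a) excludes (b) for every $B$. Interlacing the $A$ recurrences given by (a), we get a linear recurrence whose $d$-th power is $a$.
\end{proof}

\begin{remark}
The sets in part (b) of Theorems \ref{thmquot} and \ref{thmroot} need not be $p$-automatic. Let $p$ be odd, and define linear recurrences $s_1,s_2,s_3$ over $\FF_p(t)$ by
\[
(t+c)^N=c^3+s_1(N)c^2+s_2(N)c+s_3(N)\qquad(c=0,1,2).
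\]
Put
\[
\Delta:=s_1^2-3s_2,\qquad\Theta:=\tfrac12(s_1s_2-9s_3),\qquad a:=\Theta-t\Delta,\qquad b:=s_1\Delta-2\Theta-t\Delta.
\]
Let $N=p^k+2p^l$ with $1\le k<l$, and write $y=t^{p^k}$ and $z=t^{p^l}$. Then $(t+c)^N=(y+c)(z+c)^2$, and a computation gives
\[
a(N)=(z-t)(y-z)^2,\qquad b(N)=(y-t)(y-z)^2.
\]
So $b(N)$ divides $a(N)$ in $\FF_p[t]$ if and only if $k\mid l$. Likewise $(a(N)-b(N))\,b(N)$ is a square in $\FF_p(t)$ if and only if $l=2k$. A finite automaton reading the base $p$ digits of $N$ can test neither condition.
\end{remark}

\end{document}
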